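\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Existence and rigidity of parabolic cylinders]{Existence and rigidity of punctured parabolic cylinders in $\mathbb{C}^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic cylinders of automorphisms of $\C^2$ attracted to an invariant entire curve on which the automorphism is a rotation $x\mapsto\lambda x$. For every $\lambda\neq1$ on the unit circle and every closed discrete set $Z=\lambda Z$, we construct such a cylinder biholomorphic to $\C\times(\C\setminus Z)$, with limit set $\C\setminus Z$. This removes the Brjuno condition from a theorem of J.~Reppekus and realises every countable free group as the fundamental group of a parabolic cylinder. We then consider arbitrary automorphisms, and cylinders whose orbits approach the curve at a polynomial rate. Among these, $\C^2$ and $\C\times\C^*$ are the only biholomorphic types if and only if $\inf_n|\lambda^n-1|^{1/n}>0$. For every irrational rotation violating this condition, the limit set can be a punctured disc.
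\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a holomorphic automorphism of $\C^2$. A \emph{Fatou component} of $F$ is a maximal domain $\Omega$ on which the iterates form a normal family. Its \emph{limit maps} are the locally uniform limits of subsequences of $\{F^n\}_n$, where a divergent subsequence has the constant limit $\infty$. We write $\omega_F(p)$ for the set of accumulation points of the forward orbit of $p$, and $\omega_F(\Omega)$ for the union of these sets over $p\in\Omega$. An invariant component is \emph{non-recurrent} if it does not meet $\omega_F(\Omega)$.

For polynomial automorphisms with small Jacobian, limit maps on non-recurrent components are constant \cite{LP14}. Transcendental examples with limit maps of rank one were found in \cite{JL04}, and led to the following notion from \cite{BTBP}.

\begin{defn}
A \emph{parabolic cylinder} is an invariant non-recurrent Fatou component $\Omega$ such that
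\begin{enumerate}
\item some isolated fixed point of $F$ lies in $\overline{\omega_F(\Omega)}$,
\item $F|_\Omega$ is conjugate to $(z,w)\mapsto(z+1,w)$ by a holomorphic injection $\Omega\to\C^2$,
\item every limit map on $\Omega$ has rank one.
\end{enumerate}
\end{defn}

The cylinders of Boc Thaler, Bracci and Peters \cite{BTBP} are biholomorphic to $\C^2$ and are attracted to a line carrying a Diophantine rotation. Reppekus \cite{Rep} blew up the examples of \cite{BRS} to obtain cylinders biholomorphic to $\C\times\C^*$, whose limit set is a punctured line carrying a Brjuno rotation. It is asked in \cite{BTBP} whether there are any other types. More limit sets are known for endomorphisms, including a punctured disc and regular parts of analytic curves \cite{BTFP}. See also \cite{BBS} for limit sets at infinity and \cite{BT26} for recurrent components.

\begin{defn}
A \emph{rotation curve} of $F$ with multiplier $\lambda\in S^1\setminus\{1\}$ is a closed embedded invariant curve $\cC$, identified biholomorphically with $\C$, on which $F$ acts as $x\mapsto\lambda x$. A parabolic cylinder $\Omega$ has \emph{finite type along $\cC$} if there is $\eta>0$ with $\dist(F^n(p),\cC)=O(n^{-\eta})$ for all $p\in\Omega$.
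\end{defn}

The cylinders of \cite{BTBP} and \cite{Rep} have finite type. Our first result allows any rotation and any invariant set of punctures.

\begin{thm}\label{thm:A}
Let $\lambda\in S^1\setminus\{1\}$ and let $Z\subseteq\C$ be closed and discrete with $\lambda Z=Z$. There is an automorphism $F$ of $\C^2$ with $F(x,0)=(\lambda x,0)$ and a parabolic cylinder $\Omega$ of finite type along $\cC=\C\times\{0\}$ such that:
\begin{enumerate}
\item A biholomorphism $\Omega\to\C\times(\C\setminus Z)$ conjugates $F$ to $(z,w)\mapsto(z+1,\lambda w)$.
\item The limit maps are the maps $(z,w)\mapsto(cw,0)$ with $c$ in the closure of $\{\lambda^n\}_n$. In particular $\omega_F(\Omega)=\cC\setminus Z$.
\item If $Z$ is finite, then $\Omega$ contains every $p\notin\cC$ with bounded forward orbit such that $\omega_F(p)\subseteq\cC$ and $\omega_F(p)\not\subseteq Z$. If $Z=\{0\}$ and $\lambda$ is Brjuno, then no non-constant orbit converges to the origin.
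\end{enumerate}
\end{thm}

The case $Z=\{0\}$ gives punctured cylinders for every irrational rotation. For Brjuno $\lambda$ it recovers the main theorem of \cite{Rep}, with the stable set understood to consist of bounded orbits. The case $\lambda=-1$ shows that the fundamental group of a parabolic cylinder can be free of any finite or countable rank.

The second result is a converse, valid for all automorphisms. It uses the condition
\begin{equation}\label{eq:arith}
\inf_{n\ge1}|\lambda^n-1|^{1/n}>0,
\end{equation}
which is strictly weaker than the Brjuno condition.

\begin{thm}\label{thm:B}
Let $F$ be an automorphism of $\C^2$ with a rotation curve $\cC$ whose multiplier satisfies \eqref{eq:arith}. Let $\Omega$ be an invariant non-recurrent Fatou component. Suppose that the forward orbit of one point $p\in\Omega$ is bounded, does not converge to $0\in\cC$, and satisfies $\dist(F^n(p),\cC)=O(n^{-\eta})$ for some $\eta>0$. Then $\Omega$ is a parabolic cylinder of finite type, and either
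\begin{enumerate}
\item $\Omega\cong\C^2$ and $\omega_F(\Omega)=\cC$, or
\item $\Omega\cong\C\times\C^*$ and $\omega_F(\Omega)=\cC\setminus\{0\}$.
\end{enumerate}
The biholomorphism can be chosen to conjugate $F$ to $(z,w)\mapsto(z+1,w)$. The limit maps have image $\omega_F(\Omega)$, and they are exactly the compositions of one of them with the rotations of $\cC$.
\end{thm}

Condition \eqref{eq:arith} cannot be weakened. Let $\D^*$ be the punctured unit disc.

\begin{thm}\label{thm:C}
Suppose that $\lambda\in S^1$ is not a root of unity and violates \eqref{eq:arith}. There is an automorphism $F$ of $\C^2$ with $F(x,0)=(\lambda x,0)$ and a parabolic cylinder $\Omega\cong\C\times\D^*$ of finite type along $\C\times\{0\}$, with $\omega_F(\Omega)=\D^*\times\{0\}$.
\end{thm}

In a parabolic cylinder all orbits are bounded and not all converge to the same point. The three theorems therefore answer the question of \cite{BTBP} for cylinders of finite type, for each multiplier.

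\begin{cor}
Let $\lambda\in S^1\setminus\{1\}$. All parabolic cylinders of finite type along rotation curves with multiplier $\lambda$ are biholomorphic to $\C^2$ or $\C\times\C^*$ if and only if $\lambda$ satisfies \eqref{eq:arith}.
\end{cor}

We have not been able to remove the assumption on the rate from Theorem~\ref{thm:B}. Excluding slower cylinders seems to require an analogue, along $\cC$, of P\'erez-Marco's theorem that no orbit converges non-trivially to an irrationally indifferent fixed point in one variable \cite{PM95}. We also do not list all the types that occur when \eqref{eq:arith} fails.

The automorphisms in Theorem~\ref{thm:A} with $Z=\{0\}$ have the form
\[
F(x,y)=\Bigl(\lambda x,\frac{\overline\lambda y}{1+xy}\Bigr)+O(y^8).
\]
This model is close to the endomorphism used in \cite{BTFP}. Following a resonant monomial, here $xy$, is the method of \cite{BZ13}. Parabolic dynamics has been studied along curves of fixed points in \cite{ABT04}, and over irrational rotations for skew products in \cite{Pon}. In Theorem~\ref{thm:B} neither a skew product structure nor a resonance is assumed.

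\subsection*{Outline}
Section~\ref{sec:aut} constructs automorphisms with prescribed jets along a line. Section~\ref{sec:fatou} extends estimates from a basin to its Fatou component, and Section~\ref{sec:coord} turns approximate coordinates into exact ones. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:limit}, \ref{sec:rigid} and~\ref{sec:disc}.

\subsection*{Conventions}
A rotation curve has a global defining function $y$, and its coordinate $x$ extends to $\C^2$. Thus $(x,y)$ are coordinates on a neighbourhood of $\cC$, in which $\cC=\C\times\{0\}$. We write $O(y^l)$ for a holomorphic function or map near $\cC$ that is divisible by $y^l$. For a function $u$ we put $u_n=u\circ F^n$. For sequences, $a_n\approx b_n$ means $a_n=O(b_n)$ and $b_n=O(a_n)$, while $a_n\sim b_n$ means $a_n/b_n\to1$.

\section{The family of automorphisms}\label{sec:aut}

Here $\cC=\C\times\{0\}$. We need exact jets along all of $\cC$. We obtain them from complete vector fields and their brackets, as in \cite{AL92,Var01}.

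\begin{prop}\label{prop:jets}
Let $J$ be holomorphic near $\cC$, with
\[
J(x,y)=\bigl(\lambda x+A(x)y+O(y^2),\ \mu y+B(x)y^2+O(y^3)\bigr),
\]
where $\lambda\mu\ne0$ and $A,B$ are polynomials. For every $l\ge2$ there is an automorphism $F=J+O(y^l)$ of $\C^2$.
\end{prop}

\begin{proof}
We may assume $\lambda=\mu=1$. Say that a map has the term $(A,B)$ at level $m\ge1$ if it equals
\[
\bigl(x+A(x)y^m+O(y^{m+1}),\ y+B(x)y^{m+1}+O(y^{m+2})\bigr).
\]
The terms at level $m$ of automorphisms of $\C^2$ form an additive group $\mathcal L_m$ of pairs of entire functions.

The vector fields $y^m\partial_x$ and $x^jy^m(mx\partial_x-jy\partial_y)$, $j\ge0$, are complete, since $y^m$ and $x^jy^m$ are respective first integrals. So $\mathcal L_m$ contains all complex multiples of $(1,0)$, of $(mx^{j+1},-jx^j)$, and of their translates in $x$. The span of these translates contains the derivative $(m(j+1)x^j,-j^2x^{j-1})$. For $j\ge1$, this pair and $(mx^j,-(j-1)x^{j-1})$ span the same space as $(x^j,0)$ and $(0,x^{j-1})$. Hence $\mathcal L_m$ contains all pairs of polynomials.

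Let $f$ be entire. Conjugation by $(x,e^{f(x)}y)$ changes a term $(A,B)$ at level $m$ into $e^{mf}(A,B-f'A)$. Therefore
\[
e^f(1,-f')\in\mathcal L_1,\qquad (0,e^{-f})\in\mathcal L_n,\qquad e^{-f}(1,f'/n)\in\mathcal L_n .
\]
Consider maps with terms $(A_1,B_1)$ at level $1$ and $(A_2,B_2)$ at level $n$. Up to sign, their commutator has at level $n+1$ the term given by the Lie bracket,
\[
\bigl(A_1A_2'-A_2A_1'+nB_1A_2-B_2A_1,\ A_1B_2'-A_2B_1'+(n-1)B_1B_2\bigr).
\]
The first two pairs above give $(-1,-nf')$. The first and third give a pair with first entry $-(n+2+1/n)f'$. As $f$ is arbitrary, $\mathcal L_{n+1}$ contains all pairs of entire functions.

We can thus choose automorphisms $G_1,\dots,G_{l-1}$ successively, so that $G_m$ has the same term at level $m$ as $G_{m-1}^{-1}\circ\dots\circ G_1^{-1}\circ J$. Take $F=G_1\circ\dots\circ G_{l-1}$.
\end{proof}

\section{The Fatou component}\label{sec:fatou}

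Let $F$ be an automorphism with a rotation curve $\cC$, and suppose that $y\circ F=\mu y+O(y^2)$ with $|\mu|=1$. Let $u=g(x)y^b$ with $g$ entire and $b\ge1$. Let $k\ge1$ and $\gamma=1/(kb)$.

\begin{lem}\label{lem:fatou}
Let $B$ be a domain on which, locally uniformly, the orbits are bounded and tend to $\cC$, with $y_n\approx n^{-\gamma}$ and $n^{1/k}u_n\to\zeta\in\C^*$. Let $V$ be the Fatou component containing $B$.
\begin{enumerate}
\item $V$ does not meet $\cC$. Locally uniformly on $V$, the orbits are bounded and tend to $\cC$, and $|y_n|=n^{-\gamma+o(1)}$.
\item Let $W\subseteq V$ be a domain such that $W\setminus B$ lies in a proper analytic subset of $W$. Then at each point of $W$ we have $n^{1/k}u_n\to\zeta$ and $\liminf|g(x_n)|>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every limit map on $V$ is finite and sends $B$, hence $V$, into $\cC$. So the iterates are locally bounded on $V$, and $y_n\to0$ locally uniformly. On $\cC$ we have $\partial y_n/\partial y=\mu^n\not\to0$, so $V\cap\cC=\emptyset$.

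On a relatively compact subdomain of $V$, the functions $\log|y_n|/\log n$ are therefore negative and pluriharmonic for large $n$. They tend to $-\gamma$ on $B$. By Harnack's theorem and the identity principle they do so on $V$. This proves (1).

The functions $n^\gamma y_n$ are locally bounded on $W$ outside an analytic subset, and thus on $W$ by the maximum principle. So $n^{1/k}u_n=g(x_n)(n^\gamma y_n)^b$ is locally bounded on $W$. It tends to $\zeta$ by Vitali's theorem, and (2) follows.
\end{proof}

\section{Cylinder coordinates}\label{sec:coord}

Let $X$ be a locally closed smooth complex curve in $\C^2$, possibly disconnected, that is invariant under a unitary diagonal map $\sigma$. On $\C\times X$ we use the Euclidean distance and the isometry $T(z,w)=(z+1,\sigma w)$.

\begin{lem}\label{lem:coord}
Let $F$ be an automorphism of $\C^2$, and let $\Theta$ be a holomorphic injection of an open subset of $\C\times X$ into $\C^2$. Suppose that, for every compact $K\subseteq\C\times X$, the numbers
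\[
\varepsilon_n(K)=\sup_{T^n(K)}\|\Theta^{-1}\circ F\circ\Theta-T\|
\]
are defined for large $n$ and summable. Then there is a holomorphic injection $\Psi\colon\C\times X\to\C^2$ with $F\circ\Psi=\Psi\circ T$ such that:
\begin{enumerate}
\item If $K'$ is a compact neighbourhood of $K$ and $n$ is large, then on $K$
\[
\|\Theta^{-1}\circ F^n\circ\Psi-T^n\|\le\sum_{m\ge n}\varepsilon_m(K').
\]
\item If $T^{-n}\Theta^{-1}F^n(p)$ is defined and lies in a fixed compact set for infinitely many $n$, then $p\in\Psi(\C\times X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $E_n=T^{-n-1}\Theta^{-1}F\Theta T^n$ satisfy $\|E_n-\id\|\le\varepsilon_n(K)$ on $K$. On any given compact set, the limit $G_n=\lim_m E_m\circ\dots\circ E_n$ therefore exists for large $n$, and it differs from the identity by at most the tail of the series. So on any given compact set $G_n$ is injective and has an inverse $D_n$ close to the identity, once $n$ is large.

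From $G_n=G_{n+1}E_n$ and $E_{n+1}=T^{-1}E_nT$ we get $D_{n+1}=E_nD_n=T^{-1}D_nT$. Consequently $\Psi=F^{-n}\Theta T^nD_n$ does not depend on large $n$. It is injective and satisfies $F\Psi=\Psi T$ and (1). In (2), let $\xi_n=T^{-n}\Theta^{-1}F^n(p)$. Then $p=\Psi(G_n(\xi_n))$ for a suitable large $n$.
\end{proof}

For $|\kappa|=1$ and a fixed choice of $\log\kappa$, the automorphism
\begin{equation}\label{eq:untwist}
(z,w)\mapsto(z,\kappa^{-z}w)
\end{equation}
conjugates $(z+1,\kappa w)$ to $(z+1,w)$. As in \cite{Rep}, this removes the rotation from the second coordinate.

\section{Limit sets}\label{sec:limit}

We prove Theorem~\ref{thm:A}. Choose an entire function $g$ with simple zeros exactly on $Z$ and $g(\lambda x)=\nu g(x)$, where $\nu=\lambda$ if $0\in Z$ and $\nu=1$ otherwise. If $\lambda$ has infinite order, then $Z\subseteq\{0\}$, and we take $g=1$ or $g=x$. If $\lambda$ has order $q$, we multiply $1$ or $x$ by a Weierstrass product in $x^q$.

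For finite $Z$, let $g$ be a polynomial and $k=1$. For infinite $Z$, let $k=2$. Put $u=g(x)y$. In both cases Proposition~\ref{prop:jets} gives an automorphism
\begin{equation}\label{eq:FA}
F(x,y)=\bigl(\lambda x,\ \overline\nu y(1+u^k)^{-1/k}\bigr)+O(y^8).
\end{equation}
Let
\[
X=\{(s,t)\mid (g(s)t)^k=1\},\qquad \sigma(s,t)=(\lambda s,\overline\nu t),\qquad \Theta(z,s,t)=(s,tz^{-1/k}),
\]
where $\Re z>1$. Then $z=u^{-k}$, and $\Theta$ conjugates $T$ to the first summand in \eqref{eq:FA}. Near $\Theta(T^n(K))$ we have $y\approx n^{-1/k}$, and the derivative of $\Theta^{-1}$ is $O(n^{1+1/k})$. So $\varepsilon_n(K)=O(n^{-2})$, and Lemma~\ref{lem:coord} provides a map $\Psi$.

\begin{lem}\label{lem:stable}
If $p\notin\cC$ has a bounded orbit with $y_n\to0$ and $g(x_n)\not\to0$, then $p\in\Psi(\C\times X)$.
\end{lem}

\begin{proof}
Put $\xi_n=\lambda^{-n}x_n$ and $Y_n=(\nu^ny_n)^{-k}$. Then $Y_n\to\infty$, and
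\[
\xi_{n+1}=\xi_n+O(Y_n^{-2}),\qquad Y_{n+1}=Y_n+g(\xi_n)^k+O(Y_n^{-2}).
\]
There are $\varepsilon>0$ and arbitrarily large $N$ with $|g(\xi_N)^k|\ge\varepsilon$. Choose $\rho>0$, independent of $N$, such that $g^k$ varies by less than $\varepsilon/4$ on the disc of radius $\rho$ about $\xi_N$. Let $R=\inf_{n\ge N}|Y_n|$, which is large for large $N$.

As long as $\xi_n$ stays in this disc, the component of $Y_n$ in the direction of $g(\xi_N)^k$ grows by at least $\varepsilon/2$ at each step. The sum of $|Y_n|^{-2}$ over these times is thus $O(1/R)$. For large $N$ it follows that $\xi_n$ never leaves the disc. Hence $\xi_n\to\xi$ with $g(\xi)\ne0$, and $Y_n\sim g(\xi)^kn$.

Now $z_n=u_n^{-k}\sim n$, and \eqref{eq:FA} gives $z_{n+1}=z_n+1+O(n^{-2})$. So $z_n-n$ converges, and Lemma~\ref{lem:coord}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The component $X_1=\{g(s)t=1\}$ of $X$ is $\sigma$-invariant, and $w=s$ identifies it with $\C\setminus Z$. Set $\Omega=\Psi(\C\times X_1)$. By Lemma~\ref{lem:coord}(1), locally uniformly on $\Omega$,
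\[
\lambda^{-n}x_n\to w,\qquad y_n\approx n^{-1/k},\qquad n^{1/k}u_n\to1.
\]
Let $V$ be the Fatou component containing $\Omega$. By Lemma~\ref{lem:fatou}(1) and Vitali's theorem, $\lambda^{-n}x_n$ converges on $V$ to a function $h$.

The set $V'=\{g\circ h\ne0\}\subseteq V$ is connected. By Lemma~\ref{lem:stable} it is covered by the disjoint open sets $\Psi(\C\times X')$, where $X'$ runs over the components of $X$. So $V'=\Omega$. Lemma~\ref{lem:fatou}(2) now gives $V=V'$. Thus $\Omega$ is a non-recurrent Fatou component satisfying (1) and (2), and \eqref{eq:untwist} gives the conjugacy to a translation.

If $0\in Z$, then $dF_0$ has eigenvalues $\lambda,\overline\lambda\neq1$. If $0\notin Z$, then near the origin $y\circ F-y$ is $y^{k+1}$ times a unit, so nearby fixed points lie on $\cC$. In both cases the origin is an isolated fixed point. Hence $\Omega$ is a parabolic cylinder of finite type. For finite $Z$ we have $X=X_1$, so Lemma~\ref{lem:stable} gives the first claim in (3).

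Finally, let $Z=\{0\}$, $g=x$, and let $\lambda$ be Brjuno. By P\"oschel's theorem \cite{Pos86}, the Brjuno condition on the divisors $\overline\lambda{}^j-\lambda$ and $\overline\lambda{}^j-\overline\lambda$, $j\ge2$, yields a holomorphic germ $\Gamma$ with $\Gamma'(0)=(0,1)$ and $F(\Gamma(t))=\Gamma(\overline\lambda t)$. Comparing coefficients gives $\Gamma(t)=(0,t)+O(t^8)$. After conjugation by $(x,y)\mapsto(x,0)+\Gamma(y)$, the error in \eqref{eq:FA} is $O(xy^8)$. So
\[
x\circ F=\lambda xe^{c(y)}(1+O(xy^8))\quad\text{with } c=O(y^8).
\]
The equation $\chi(\overline\lambda y)-\chi(y)=c(y)$ has a convergent solution $\chi=O(y^8)$. Replacing $x$ by $xe^{-\chi(y)}$, and writing again $u=xy$, we obtain near the origin
\[
x\circ F=\lambda x(1+O(xy^8)),\qquad y\circ F=\overline\lambda y(1-u+o(u)).
\]
On both axes $F$ is a rotation. An orbit tending to the origin off the axes would satisfy $u_{n+1}=u_n-u_n^2(1+o(1))$. Then $u_n\sim1/n$ and $|y_n|=n^{-1+o(1)}$. But this makes $|x_n|$ converge to a positive limit, a contradiction.
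\end{proof}

\section{Rigidity}\label{sec:rigid}

Throughout this section $F$, $\cC$, $\Omega$, $p$ and $\eta$ are as in Theorem~\ref{thm:B}. We may assume $\eta\le1$. Fix $\kappa_0\in(0,1)$ with $|\lambda^n-1|\ge\kappa_0^{|n|}$ for $n\ne0$. All points of $\cC$ are recurrent, so $\Omega\cap\cC=\emptyset$.

Write $y\circ F=e^{e(x)}y+O(y^2)$ with $e$ entire. By \eqref{eq:arith}, the equation $G(\lambda x)-G(x)=e(x)-e(0)$ has an entire solution. Replacing $y$ by $e^{-G(x)}y$, we get
\[
y\circ F=\mu y+O(y^2)
\]
with $\mu$ constant. The orbit of $p$ excludes $|\mu|>1$. If $|\mu|<1$, then for every $R$ some set $\{|x|<R,\ |y|<\varepsilon\}$ lies in the Fatou set, and $\Omega$ would meet $\cC$. So $|\mu|=1$.

For every bounded orbit outside $\cC$ that tends to $\cC$, we now have $|1/y_{n+1}|\le|1/y_n|+O(1)$. Hence, for some $c>0$ and all large $n$,
\begin{equation}\label{eq:lower}
|y_n|\ge c/n .
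\end{equation}

\subsection*{The resonance}

\begin{prop}\label{prop:res}
There are integers $j\ge0$ and $m\ge1$ with $\lambda^j\mu^m=1$.
\end{prop}

\begin{proof}
Suppose not. Fix an integer $M\ge2/\eta$, and put
\[
\delta(D)=\min\{|\lambda^j\mu^m-1|\ :\ 0\le j\le D,\ 1\le m<M\}>0 .
\]
Since $\lambda$ is not a root of unity, $\delta(D)\to0$.

We first claim that there is $\kappa_1>0$ with $\delta(D)\ge\kappa_1^D$ for infinitely many $D$. Let $j_1<j_2<\dots$ be the values of $D$ at which $\delta$ decreases, and let $(j_i,m_i)$ realise $\delta(j_i)$. As $j_i/m_i\to\infty$, the integer $\Delta=j_{i+1}m_i-j_im_{i+1}$ is non-zero for infinitely many $i$. We have $|\Delta|\le Mj_{i+1}$ and
\[
\lambda^\Delta=(\lambda^{j_{i+1}}\mu^{m_{i+1}})^{m_i}(\lambda^{j_i}\mu^{m_i})^{-m_{i+1}} .
\]
For these $i$ it follows that $\kappa_0^{Mj_{i+1}}\le2M\delta(j_i)=2M\delta(j_{i+1}-1)$, proving the claim.

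Take such a $D$ and write $\delta=\delta(D)$. Let $R$ bound $|x_n|$ along the tail of the orbit of $p$, and let $\rho\ge R+1$. Below, constants may depend on $\rho$ but not on $D$. Put $\ell=\log(y\circ F/(\mu y))=O(y)$. We construct
\[
\chi(x,y)=\sum_{m=1}^{M-1}\chi_m(x)y^m,
\]
with polynomials $\chi_m$ of degree at most $D$, such that $\ell+\chi\circ F-\chi$ is small.

The coefficient of $y^m$ in this function is $\mu^m\chi_m(\lambda x)-\chi_m(x)+e_m(x)$. Here $e_m$ is the coefficient of $y^m$ in $\ell$ plus a linear combination, with fixed entire coefficients, of the functions $\chi_i^{(r)}(\lambda x)$ for $i<m$ and $r<M$. Choose $\chi_m$ to cancel the Taylor polynomial of degree $D$ of $e_m$. In the norms $\|\sum c_jx^j\|_r=\sum|c_j|r^j$, and with $\rho_m=\rho+M-m$, we have
\[
\|e_m\|_{\rho_m}\le C\Bigl(1+\sum_{i<m}\|\chi_i\|_{\rho_i}\Bigr),\qquad \|\chi_m\|_{\rho_m}\le\delta^{-1}\|e_m\|_{\rho_m}.
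\]
So all these norms are $O(\delta^{-M})$. On $|x|\le R$, the uncancelled part of $e_m$ is $O(\delta^{-M}(R/\rho)^D)$. Applying Cauchy's estimate to the terms of order at least $M$ in $y$, we get on a fixed set $\{|x|\le R,\ |y|\le\varepsilon\}$
\[
|\ell+\chi\circ F-\chi|\le C\delta^{-M}\bigl((R/\rho)^D+|y|^M\bigr),\qquad|\chi|\le C\delta^{-M}|y| .
\]

Now sum the real parts along the orbit of $p$, from time $N=\lceil\delta^{-M/\eta}\rceil$ to time $N'=\lceil N^{2/\eta}\rceil$. Since $|y_n|^M=O(n^{-2})$, this gives
\[
\bigl|\log|y_{N'}|-\log|y_N|\bigr|\le C\delta^{-M}\bigl(N^{-\eta}+N'(R/\rho)^D\bigr).
\]
By the claim, $\delta^{-M}N'$ grows at most exponentially in $D$, at a rate independent of $\rho$. For large $\rho$ the right side is therefore bounded as $D\to\infty$. Then \eqref{eq:lower} yields $|y_{N'}|\ge c'/N$ with $c'>0$. But $y_{N'}=O(N^{-2})$ and $N\to\infty$, a contradiction.
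\end{proof}

\subsection*{The normal form}

The group $\{(j,m)\in\mathbb Z^2\mid\lambda^j\mu^m=1\}$ contains no $(j,0)$ with $j\ne0$. By Proposition~\ref{prop:res} it is generated by a pair $(a,b)$ with $a\ge0$ and $b\ge1$. Put $u=x^ay^b$.

\begin{lem}\label{lem:normal}
For every $l\ge2$ there are coordinates $(x+O(y),y+O(y^2))$ near $\cC$ in which
\begin{equation}\label{eq:normal}
F(x,y)=\bigl(\lambda x(1+A_1(u)),\ \mu y(1+A_2(u))\bigr)+O(y^l),
\end{equation}
where $A_1,A_2$ are polynomials vanishing at $0$.
\end{lem}

\begin{proof}
For $m=1,\dots,l-1$ in turn, conjugate by a map $(x+A(x)y^m,y+B(x)y^{m+1})$. This removes the terms $x^{j+1}y^m$, $j\ge-1$, from the first component and the terms $x^jy^{m+1}$, $j\ge0$, from the second, except when $\lambda^j\mu^m=1$. The coefficients of $A$ and $B$ arise by division by $\lambda^j\mu^m-1$, up to factors of modulus one. For $bj\ne am$ we have
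\[
b\,|\lambda^j\mu^m-1|\ge|\lambda^{bj-am}-1|\ge\kappa_0^{|bj-am|},
\]
so $A$ and $B$ are entire. The remaining terms have $(j,m)$ a positive multiple of $(a,b)$.
\end{proof}

In these coordinates $u\circ F=f(u)+O(y^l)$, where $f(u)=u(1+A_1)^a(1+A_2)^b$. Raising $l$ leaves the terms already normalised unchanged, so $f$ tends to a formal power series.

This series is not $u$. Otherwise the orbit of $p$ would satisfy
\[
|u_N|\le\sum_{n\ge N}|u_{n+1}-u_n|=O(N^{1-l\eta})
\]
for each large $l$. But $x_n\not\to0$ and \eqref{eq:lower} give $|u_N|\ge cN^{-b}$ for some $c>0$ and infinitely many $N$. After rescaling $y$, we thus have, for some $k\ge1$ and all large $l$,
\[
f(u)=u-u^{k+1}/k+O(u^{k+2}).
\]
Set $\eta_0=\min\{\eta,1/(2kb)\}$ and $\tau=(k+1)(b+1)+1\ge5$, and fix a large $l\ge\tau/\eta_0$. Call an orbit \emph{fast} if it is bounded, lies outside $\cC$, and tends to $\cC$ with $y_n=O(n^{-\eta_0})$. Along a fast orbit the error in \eqref{eq:normal} is $O(n^{-\tau})$.

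\begin{lem}\label{lem:direction}
Along a fast orbit with $x_n\not\to0$, the sequence $n^{1/k}u_n$ converges to a $k$-th root of unity.
\end{lem}

\begin{proof}
Let $r=b+1\ge2$. By \eqref{eq:lower}, $|u_n|\ge n^{-r}$ for infinitely many $n$. The function $t-Ct^{k+1}$ is increasing for small $t>0$. So for large $n$, the inequality $|u_n|\ge n^{-r}$ implies
\[
|u_{n+1}|\ge n^{-r}-Cn^{-2r}-Cn^{-\tau}\ge(n+1)^{-r}.
\]
It therefore holds for all large $n$, and $n^{-\tau}=o(u_n^{k+1})$. Hence $u_{n+1}^{-k}=u_n^{-k}+1+o(1)$, which gives $nu_n^k\to1$. Since $u_{n+1}/u_n\to1$, the lemma follows.
\end{proof}

\subsection*{The petals}

Fix $\zeta$ with $\zeta^k=1$. A polynomial change of variable brings $f$ to the form $u-u^{k+1}/k+O(u^{2k+1})$, for which the Fatou coordinate is $u^{-k}+O(\log u)$; see \cite[\S10]{Mil06}. Inverting it gives a univalent function $\varphi$ on a sector $\Sigma=\{|\arg(z-R)|<\pi/4\}$, with $R$ large, such that $f(\varphi(z))=\varphi(z+1)$ and
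\[
\varphi(z)=\zeta z^{-1/k}+\sum_{j=2}^kc_jz^{-j/k}+O(|z|^{-1-1/k}\log|z|).
\]
The expansion holds on a wider sector, so it may be differentiated. The image of $\varphi$ contains a small sector at $0$ around the direction $\zeta$.

If a fast orbit has $n^{1/k}u_n\to\zeta$, then $u_n=\varphi(z_n)$ for large $n$, with $z_n\sim n$ and $z_{n+1}=z_n+1+O(n^{2-\tau})$. Thus
\begin{equation}\label{eq:zn}
z_n-n\ \text{ converges.}
\end{equation}
Write
\[
L(z):=\log\bigl(1+A_1(\varphi(z))\bigr)=\sum_{j=1}^k\alpha_jz^{-j/k}+O(|z|^{-1-1/k}\log|z|),
\]
and call $\zeta$ \emph{neutral} if all the $\alpha_j$ are purely imaginary.

\begin{lem}\label{lem:neutral}
If a fast orbit has $n^{1/k}u_n\to\zeta$ and $x_n\not\to0$, then $\zeta$ is neutral.
\end{lem}

\begin{proof}
Put $\gamma_n=\exp\bigl(\sum_j(\Re\alpha_j)n^{-j/k}\bigr)-1$. By \eqref{eq:normal} and \eqref{eq:zn}, the sequence $|x_{n+1}|-|x_n|-\gamma_n|x_n|$ is absolutely summable. If $\zeta$ is not neutral, then $\gamma_n$ eventually has constant sign and $\sum|\gamma_n|=\infty$. Since $|x_n|$ is bounded, it then converges and $\sum|\gamma_nx_n|<\infty$. This forces $x_n\to0$.
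\end{proof}

Let $\zeta$ be neutral and fix an integer $n_0\in\Sigma$. As $L'(z)=O(|z|^{-1-1/k})$, we can define on $\Sigma$
\[
P(z)=\exp\sum_{j\ge0}\bigl(L(n_0+j)-L(z+j)\bigr),\qquad Q=(\varphi P^{-a})^{1/b},
\]
with any branch of the root. Both logarithmic derivatives tend to $0$ at infinity, and $P(z+1)=P(z)(1+A_1(\varphi(z)))$. It follows that $Q(z+1)=Q(z)(1+A_2(\varphi(z)))$, since both sides have the same $b$-th power and their ratio tends to $1$. By neutrality, $|P(n)|=\exp\sum_{n_0\le j<n}\Re L(j)$ has a positive finite limit. So $Q(n)\approx n^{-1/(kb)}$.

Now let
\[
X=\{(s,t)\mid s^at^b=1\},\qquad\sigma(s,t)=(\lambda s,\mu t),\qquad\Theta(z,s,t)=(sP(z),tQ(z)),
\]
where $\Theta$ is restricted to the points that it maps into our coordinate neighbourhood. Since $u\circ\Theta=\varphi(z)$, the map $\Theta$ is injective. It conjugates $T$ to the first summand in \eqref{eq:normal}. Near $\Theta(T^n(K))$ the derivative of $\Theta^{-1}$ is $O(n^2)$, and the error in \eqref{eq:normal} is $O(n^{-\tau})$.

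Lemma~\ref{lem:coord} therefore gives an injection $\Psi_\zeta$. Locally uniformly on its image $U_\zeta$,
\begin{equation}\label{eq:asymp}
x_n=\lambda^nP(n)s+o(1),\qquad y_n\approx n^{-1/(kb)},\qquad n^{1/k}u_n\to\zeta .
\end{equation}
In particular, the open sets $U_\zeta$ are pairwise disjoint.

\begin{lem}\label{lem:inpetal}
Let $\zeta$ be neutral. A fast orbit with $n^{1/k}u_n\to\zeta$ and $x_n^a\not\to0$ lies in $U_\zeta$.
\end{lem}

\begin{proof}
Its $n$-th point is $\Theta(z_n,s_n,t_n)$ with $s_n=x_n/P(z_n)$. By \eqref{eq:zn}, $z_n-n$ and $s_n$ are bounded. Along a subsequence, so is $t_n^b=s_n^{-a}$. Apply Lemma~\ref{lem:coord}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:direction}, \ref{lem:neutral} and~\ref{lem:inpetal}, every fast orbit with $x_n\not\to0$ lies in $U_\zeta$ for some neutral $\zeta$. Let $B$ be the component of $U_\zeta$ containing $p$. By \eqref{eq:asymp} we have $B\subseteq\Omega$, and Lemma~\ref{lem:fatou} applies with $g=x^a$. Its first part shows that all orbits in $\Omega$ are fast.

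Let $(h,0)$ be a limit map on $\Omega$. By \eqref{eq:asymp}, $h$ is not constant. The connected set $\{h\ne0\}$ is covered by the disjoint open sets $U_{\zeta'}$ and meets $B$, so it lies in $B$. Lemma~\ref{lem:fatou}(2) and Lemma~\ref{lem:inpetal} now give $\Omega\subseteq U_\zeta$. Hence $\Omega=B$.

Let $d=\gcd(a,b)$. The components of $X$ are the curves $s^{a/d}t^{b/d}=\xi$ with $\xi^d=1$, and $\sigma$ multiplies $\xi$ by $\lambda^{a/d}\mu^{b/d}$. This factor is $1$ because $\Omega$ is invariant. By the choice of $(a,b)$, it follows that $d=1$. So $w\mapsto(w^b,w^{-a})$ identifies $X$ with $\C^*$ if $a\ge1$, and with $\C$ if $a=0$. In the variable $w$, the map $\sigma$ is a rotation, which \eqref{eq:untwist} removes.

By \eqref{eq:asymp}, the limit maps are $(cw^b,0)$, where $c$ is an accumulation point of $\lambda^nP(n)$. These points lie on one circle. They form a closed set that is invariant under multiplication by $\lambda$, since $P(n+1)/P(n)\to1$. So they fill the circle. This gives the claims on limit maps and on $\omega_F(\Omega)$.

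If $a\ge1$, neither $\lambda$ nor $\mu$ equals $1$. If $a=0$, then $\mu=1$, and near $0\in\cC$ the function $y\circ F-y$ is $y^{k+1}$ times a unit. In both cases $0$ is an isolated fixed point, so $\Omega$ is a parabolic cylinder. It has finite type by \eqref{eq:asymp}.
\end{proof}

\section{The punctured disc}\label{sec:disc}

Let $\lambda$ be as in Theorem~\ref{thm:C}. Choose integers $q_j\ge2$ such that the numbers $\delta_j=|\lambda^{q_j}-1|$ satisfy
\[
\delta_j^{1/q_j}\to0,\qquad\delta_1<1,\qquad\delta_{j+1}\le\delta_j^3,\qquad q_{j+1}\ge q_j^2 .
\]
Put $\beta_j=\delta_j^{1/3}$ and $v_j(x)=x^{q_j+1}$. Then $v=\sum_j\beta_jv_j$ is entire. Let $u=xy$. Proposition~\ref{prop:jets} gives an automorphism
\[
F(x,y)=\Bigl(\lambda\bigl(x+u^2v(x)\bigr),\ \frac{\overline\lambda y(1+u^3)^{-1/3}}{1+u^2v(x)/x}\Bigr)+O(y^{10}).
\]
For $z=u^{-3}$, we have, for bounded $x$ and as $y^{10}/u\to0$,
\begin{equation}\label{eq:zC}
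z\circ F=z+1+O(|y|^{10}|u|^{-4}).
\end{equation}

On the branch $u=z^{-1/3}$, the drift of $x$ is governed by sums like those in \cite{BTBP}:
\[
S_j(z)=\beta_j\sum_{n\ge0}\lambda^{q_jn}(z+n)^{-2/3},\qquad\Re z>1 .
\]
They satisfy $\lambda^{q_j}S_j(z+1)=S_j(z)-\beta_jz^{-2/3}$. Uniformly in $j$, we have
\begin{equation}\label{eq:S}
\begin{gathered}
|S_j(z)|\le C\min\{1,(\delta_j|z|)^{-2/3}\},\\
|S_j(z)|\sim(\delta_j|z|)^{-2/3}\quad\text{as }\delta_j|z|\to\infty .
\end{gathered}
\end{equation}
Indeed, one summation by parts gives the bound $C(\delta_j|z|)^{-2/3}$, and a second gives the asymptotics. Splitting the sum at $n=\lceil1/\delta_j\rceil$ gives the bound $C$.

Let $\phi_j^s(x)=x(1-q_jsx^{q_j})^{-1/q_j}$ be the flow of $v_j\partial_x$. For a sequence $s=(s_j)$, set
\[
H(s,\cdot)=\lim_{j\to\infty}\phi_j^{s_j}\circ\dots\circ\phi_1^{s_1}.
\]
If $r<r_1<1$ and $\sum q_j|s_j|r_1^{q_j}$ is small, then this limit exists and is univalent on $|x|\le r$. The composition of the first $j$ flows then differs from the identity by $O(\sum_{i\le j}|s_i|r_1^{q_i})$. By \eqref{eq:S}, the maps $H_z=H(S(z),\cdot)$ are thus defined on each disc $|x|\le r<1$ for large $z$, and $H_z\to\id$ as $z\to\infty$.

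\begin{lem}\label{lem:H}
Locally uniformly for $|x|<1$, as $z\to\infty$,
\[
H_{z+1}\bigl(\lambda(x+z^{-2/3}v(x))\bigr)=\lambda H_z(x)+O(|z|^{-4/3}).
\]
\end{lem}

\begin{proof}
The function $K(t,x)=H(S(z)-t\beta,\ x+tv(x))$ is holomorphic and bounded for $|x|\le r$ and $t$ in a disc independent of large $z$. Since $\phi_j^s(\lambda x)=\lambda\phi_j^{\lambda^{q_j}s}(x)$, the left side in the lemma equals $\lambda K(z^{-2/3},x)$. By Taylor's formula, it suffices to show that $\partial_tK(0,x)=O(|z|^{-2/3})$.

Let $H_{<j}$ be the composition of the first $j-1$ flows in $H_z$. A flow preserves its own vector field, so
\[
\partial_tK(0,x)=H_z'(x)\sum_{j\ge2}\beta_j\Bigl(v_j(x)-\frac{v_j(H_{<j}(x))}{H_{<j}'(x)}\Bigr).
\]
By \eqref{eq:S} and Cauchy's estimate, the bracket is $O((\delta_{j-1}|z|)^{-2/3})$, uniformly in $j$. Finally, $\sum\beta_j\delta_{j-1}^{-2/3}\le\sum\delta_{j-1}^{1/3}<\infty$.
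\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $X=\D^*$ and $\sigma w=\lambda w$, and let $\Theta(z,w)=(x,z^{-1/3}/x)$ with $x=H_z^{-1}(w)$. By Cauchy's estimate, the derivatives of $H_z(x)$ in $z$ and $x$ are bounded in the region concerned. So \eqref{eq:zC} and Lemma~\ref{lem:H} give $\varepsilon_n(K)=O(n^{-4/3})$.

Let $\Psi$ be given by Lemma~\ref{lem:coord}, and put $\Omega=\Psi(\C\times\D^*)$. Locally uniformly on $\Omega$, we have $y_n\approx n^{-1/3}$, $n^{1/3}u_n\to1$, and
\begin{equation}\label{eq:onOmega}
z_n=n+O(1),\qquad H_{z_n}(x_n)=\lambda^nw+O(n^{-1/3}).
\end{equation}
Thus the limit maps on $\Omega$ are $(cw,0)$ with $|c|=1$. The origin is an isolated fixed point, as $dF_0$ has eigenvalues $\lambda,\overline\lambda$. In view of \eqref{eq:untwist}, it remains to show that $\Omega$ is the whole Fatou component $V$ containing it.

By Lemma~\ref{lem:fatou}(1) and Vitali's theorem, $\lambda^{-n}x_n$ converges on $V$ to a function $h$ extending $w$. Suppose that $p\in V\cap\partial\Omega$. Then $|h(p)|\le1$, and there are three cases.

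Suppose $0<|h(p)|<1$. On a small ball about $p$, both $|u_n|$ and $|y_n|$ are $n^{-1/3+o(1)}$. By \eqref{eq:zC}, $z_n-n$ converges uniformly there. The ball meets $\Omega$, so $n^{1/3}u_n\to1$ on it. Lemma~\ref{lem:coord}(2) then gives $p\in\Omega$, which is impossible. In particular, $\Omega$ is relatively closed in $\{0<|h|<1\}$.

Suppose $h(p)=0$, and let $W$ be a small ball about $p$. The connected set $W\setminus\{h=0\}$ meets $\Omega$, so it lies in $\Omega$. Lemma~\ref{lem:fatou}(2) gives $h(p)\ne0$, a contradiction.

Suppose $|h(p)|=1$. Let $n_j=\lceil q_j/\delta_j\rceil$, and consider the plurisubharmonic functions
\[
\psi_j=q_j^{-1}\log|\lambda^{-n_j}x_{n_j}-h|
\]
on $V$. They are eventually negative on each compact set. We compute their limit at a point of $\Omega$.

Call a sequence \emph{negligible} if it is $O(\varepsilon^{q_j})$ for every $\varepsilon>0$. At time $n_j$, the error in \eqref{eq:onOmega} is negligible. The first $j-1$ flows in $H_{z_{n_j}}$ have a negligible effect, because their times are $O((\delta_j/\delta_{j-1})^{2/3})=O(\delta_j^{4/9})$. So do the flows after the $j$-th, because $q_{j+1}\ge q_j^2$. The $j$-th flow has a time of modulus $\sim q_j^{-2/3}$, by \eqref{eq:S}. Therefore, up to a negligible error,
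\[
|\lambda^{-n_j}x_{n_j}-h|=(1+o(1))\,q_j^{-2/3}|x_{n_j}|^{q_j+1}.
\]
Since $|x_{n_j}|\to|h|>0$, we obtain $\psi_j\to\log|h|$ on $\Omega$.

Let $\psi$ be the upper semicontinuous regularisation of $\limsup\psi_j$. It is plurisubharmonic on $V$, satisfies $\psi\le0$, and equals $\log|h|$ on $\Omega$. By upper semicontinuity, $\psi(p)=0$. The maximum principle gives $\psi\equiv0$, contradicting $|h|<1$ on $\Omega$.

Hence $V\cap\partial\Omega=\emptyset$, and $V=\Omega$.
\end{proof}

\end{document}
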